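\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Nonuniqueness in every Sobolev space and orbital stability for nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem in $\R^N$ for the system
\[
\left\{
\begin{aligned}
i\pa_tu_1+\Delta u_1+\mu_1|u_1|^{p_1-2}u_1+r_1\beta|u_1|^{r_1-2}u_1|u_2|^{r_2}&=0,\\
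i\pa_tu_2+\Delta u_2+\mu_2|u_2|^{p_2-2}u_2+r_2\beta|u_1|^{r_1}|u_2|^{r_2-2}u_2&=0,
\end{aligned}
\right.
\]
where $\beta>0$, $p_i>2$ and $r_i>1$. In the mass subcritical case, Gou and Jeanjean proved that the set of ground states is orbitally stable provided the problem is locally well posed, and they left well-posedness open. We show that it fails whenever $\min\{r_1,r_2\}<2$, and that no finite Sobolev regularity restores it. For every $s$ there are data with arbitrarily many solutions in $C([0,T];H^s)$, all conserving the masses and the energy. These solutions are distinguished by a winding number. In the mass subcritical range, uniqueness therefore holds if and only if $r_1,r_2\ge2$, which is impossible for $N\ge2$. When it fails, there is not even a continuous selection of solutions. The ground states are nevertheless stable among all solutions that satisfy the energy inequality.
\end{abstract}

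\section{Introduction}

The subject of this paper is the Cauchy problem for the nonlinear Schr\"odinger system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
i\pa_tu_1+\Delta u_1+\mu_1|u_1|^{p_1-2}u_1+r_1\beta|u_1|^{r_1-2}u_1|u_2|^{r_2}&=0,\\
i\pa_tu_2+\Delta u_2+\mu_2|u_2|^{p_2-2}u_2+r_2\beta|u_1|^{r_1}|u_2|^{r_2-2}u_2&=0,
\end{aligned}
\right.
\end{equation}
with data in $\cH^s:=H^s(\R^N)\times H^s(\R^N)$. We abbreviate it as
\[
\cE(u):=i\pa_tu+\Delta u+F(u)=0 .
\]
Such systems describe two interacting condensates in the mean field approximation. Gou and Jeanjean \cite{GJ} studied \eqref{sys} in the mass subcritical range
\begin{itemize}
\item[(H0)] $N\ge1$, $\beta>0$, $\mu_i>0$, $r_i>1$, $2<p_i<2+\frac4N$, $r_1+r_2<2+\frac4N$.
\end{itemize}
The masses $\|u_i\|_2^2$ and the energy
\[
J(u)=\int_{\R^N}\sum_{i=1}^2\Big(\frac12|\nabla u_i|^2-\frac{\mu_i}{p_i}|u_i|^{p_i}\Big)-\beta|u_1|^{r_1}|u_2|^{r_2}\,dx
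\]
are formally conserved. (The factors $r_1,r_2$ in \eqref{sys} are those that make $J$ the Hamiltonian.) For $a_1,a_2>0$, let $G(a_1,a_2)$ be the set of minimizers of $J$ in $\cH^1$ subject to $\|u_i\|_2^2=a_i$. By \cite[Theorem 1.1]{GJ}, under (H0) every minimizing sequence is precompact in $\cH^1$ modulo translations.

The orbital stability of $G(a_1,a_2)$ is deduced in \cite{GJ} under the hypothesis that \eqref{sys} is locally well posed. Following a remark of Ikoma, the authors point out that this is unknown: $F$ is not locally Lipschitz if some $r_i<2$, so uniqueness is in doubt. Our main result shows that uniqueness does fail, even for solutions with as many derivatives as one likes.

\begin{thm}\label{th:main}
Let $N\ge1$, $\beta>0$, $\mu_i\in\R$, $p_i>2$, $1<r_1<2$ and $r_2>1$. Let $s,\kappa_0\ge1$ be integers, and let $\varphi^*\in\cH^s$ have smooth components without zeros. Then every neighbourhood of $\varphi^*$ in $\cH^s$ contains a datum $\varphi$ for which \eqref{sys} has, for some $T>0$, solutions
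\[
u^\kappa\in C([0,T];\cH^s)\cap C^1([0,T];\cH^0),\qquad u^\kappa(0)=\varphi,\qquad \kappa=-\kappa_0,\dots,\kappa_0,
\]
with the following properties.
\begin{itemize}
\item[(i)] Each $u^\kappa$ is bounded and conserves both masses and the energy.
\item[(ii)] For $0<t\le T$ the components of $u^\kappa(t)$ have no zeros, and
\[
|u_1^\kappa|^{r_1-2}|u_2^\kappa|^{r_2}\le C/t,\qquad |u_1^\kappa|^{r_1}|u_2^\kappa|^{r_2-2}\le C .
\]
\item[(iii)] For $0<t\le T$, along each line parallel to the $x_1$-axis, $u_1^\kappa(t)/u_1^0(t)$ tends to $1$ at both ends and winds $\kappa$ times around $0$. In particular the $u^\kappa(t)$ are pairwise distinct.
\end{itemize}
\end{thm}

The roles of the two components can be exchanged. Under (H0), a \emph{solution} on $[0,T]$ will mean a distributional solution in $L^\infty(0,T;\cH^1)\cap C([0,T];\cH^0)$. The question raised in \cite{GJ} then has the following answer.

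\begin{thm}\label{th:dich}
Assume (H0). Solutions of \eqref{sys} are determined by their initial data if and only if $r_1,r_2\ge2$. In particular, uniqueness fails for all parameters when $N\ge2$.

If $\min\{r_1,r_2\}<2$, then for each integer $s\ge1$ there is moreover $\varphi\in\cH^s$ with the following property. For no $T>0$ can one assign a solution on $[0,T]$ to each datum in an $\cH^s$-neighbourhood of $\varphi$ so that the assignment is continuous at $\varphi$, even with values in distributions.
\end{thm}

Let us compare this with earlier work. For locally Lipschitz nonlinearities of subcritical growth, well-posedness is classical \cite{Ca}. The failure of the Lipschitz condition does not in itself destroy uniqueness, as the logarithmic equation shows \cite{CH,Ha}. Nor is Peano's mechanism available: by conservation of the masses, a component that vanishes initially vanishes forever. Christ \cite{Ch} proved nonuniqueness for generalized solutions of the periodic cubic equation, in Sobolev spaces of negative order. Theorem \ref{th:main} puts no upper bound on $p_1,p_2,r_2$, so it also concerns later stability results. For instance, it shows that the uniqueness property used in \cite{GG}, where $p_i=2+\frac4N$, requires $r_1,r_2\ge2$.

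The use of forward self-similar solutions to disprove uniqueness goes back to Haraux and Weissler \cite{HW}; see also \cite{CDNW,GGM}. The idea of localizing them by means of a spectral splitting in similarity variables is due to Jia and \v Sver\'ak \cite{JS}. Their program was carried out for supercritical heat equations in \cite{GHLL}, and Dahne and \v Sver\'ak \cite{DS} obtained nonuniqueness of this type for the complex Ginzburg--Landau equation. In those works the datum is singular at a point. We also borrow from Cazenave and Naumkin \cite{CN} the device of working with slowly decaying functions without zeros, on which a rough nonlinearity acts smoothly.

Our data vanish to high order on the hyperplane $x_1=0$. The second component behaves there like a polynomial solution of the free equation, of arbitrarily large degree. This allows the first component to vanish to a still higher order while the potential $|u_1|^{r_1-2}|u_2|^{r_2}$ keeps the critical size $(t+x_1^2)^{-1}$. This use of the coupling is what gives arbitrary regularity.

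For $t>0$ a thin bridge forms in $u_1$ between the two half spaces. The datum determines the change of phase across the bridge only modulo $2\pi$. If the datum carries a factor $|x_1|^{2i\omega}$ with $\omega$ large, the bridge is described by a planar central force problem whose orbits can turn many times around the origin before escaping. These orbits resemble the current-carrying states of a superconducting wire \cite{LA}. They give many self-similar profiles with the same initial trace. We then attach an exact solution to each profile without changing the datum.

\begin{remark}
The closure in $\cH^s$ of the pairs $\varphi^*$ allowed in Theorem \ref{th:main} contains all real-valued pairs: add $i\eta e^{-|x|^2}$ to real test functions. Hence the data $\varphi$ accumulate at $0$ and, in $\cH^1$, at every nonnegative minimizer. If $N=1$ they are dense in $\cH^s$, because a test function plus $\eta e^{-x^2}$ has no zeros for almost every $\eta\in\C$. Our datum depends on $s$. We do not decide uniqueness in $\bigcap_s\cH^s$, nor for $\beta<0$.
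\end{remark}

In view of Theorem \ref{th:dich}, stability has to be formulated without a flow. Call a solution \emph{admissible} if $J(u(t))\le J(u(0))$ for all $t\geq0$. Standard arguments and the compactness theorem of \cite{GJ} give the following unconditional statement.

\begin{thm}\label{th:sta}
Assume (H0) and let $a_1,a_2>0$.
\begin{itemize}
\item[(i)] Every datum in $\cH^1$ has an admissible solution on $[0,\infty)$.
\item[(ii)] For each $\eps>0$ there is $\delta>0$ such that every admissible solution that starts within distance $\delta$ of $G(a_1,a_2)$ in $\cH^1$ stays within distance $\eps$ of it.
\item[(iii)] A datum in $G(a_1,a_2)$ has only one admissible solution, which is a standing wave.
\end{itemize}
\end{thm}

Section \ref{sec:pre} contains the construction of the profiles and two linear lemmas. Theorems \ref{th:main}, \ref{th:dich} and \ref{th:sta} are proved in Sections \ref{sec:main}, \ref{sec:dich} and \ref{sec:sta}.

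\begin{notation}
We write $x=(z,x')\in\R\times\R^{N-1}$ and $\Delta=\pa_z^2+\Delta'$. The variable $x'$ is absent if $N=1$. We put
\[
y=z/\sqrt t,\qquad \varrho=(t+z^2)^{1/2},\qquad \jb{\cdot}=(1+|\cdot|^2)^{1/2}.
\]
The derivative $\pa_t$ is taken at fixed $z$, and $\pa_y=\sqrt t\,\pa_z$. The derivatives $F'$ and $f'$ of the nonlinearities are real-linear maps. We write $A\approx B$ if $C^{-1}B\le A\le CB$.
\end{notation}

\section{Preliminary results}\label{sec:pre}

In this section and the next, the hypotheses of Theorem \ref{th:main} are in force. Fix an integer $b\ge2$ with $2b\ge s$, and set
\[
k=2b,\qquad \sigma=2-r_1\in(0,1),\qquad a=\frac{1+br_2}{\sigma}>b+1,\qquad f(\zeta)=|\zeta|^{-\sigma}\zeta .
\]
Let $\pm\zeta_1,\dots,\pm\zeta_b$ be the zeros of the Hermite polynomial of degree $2b$. They are real and nonzero, and $e^{it\pa_z^2}z^{2b}=\prod_j(z^2+4i\zeta_j^2t)$. Let $Q=t^bV(y)$ be the multiple of this polynomial with $V(0)=1$. Then $|Q|\approx\varrho^{2b}$. The function $g=|V|^{r_2}$ is smooth and even, with $g(0)=1$ and $g\approx\jb y^{2a\sigma-2}$.

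For $\omega>0$ put $\alpha=a+i\omega$. The function $t^\alpha U(y)$ solves
\begin{equation}\label{model}
i\pa_tu+\pa_z^2u+|Q|^{r_2}f(u)=0
\end{equation}
if and only if
\begin{equation}\label{prof}
U''-\tfrac i2yU'+i\alpha U+g(y)f(U)=0 .
\end{equation}
Without its last term, \eqref{prof} is Hermite's equation. As $y\to+\infty$ it has solutions
\begin{equation}\label{fund}
E_1\sim y^{2\alpha},\quad E_2\sim e^{iy^2/4}y^{-2\alpha-1},\quad\text{with } E_1'=O(y^{2a-1}),\quad E_2'=O(y^{-2a}),
\end{equation}
and their Wronskian has constant modulus.

Set $U(y)=\omega^{-1/\sigma}e^{iy^2/8}\psi(\xi)$, $\xi=\sqrt\omega\,y$, $\eps=1/(4\omega)$ and $\Gamma=4a+1$. Then \eqref{prof} becomes
\begin{equation}\label{psi}
\ddot\psi=(1-\eps^2\xi^2-i\Gamma\eps)\psi-g_\eps f(\psi),\qquad g_\eps(\xi)=g(2\sqrt\eps\,\xi).
\end{equation}
We also allow $\eps=0$ here. Let $Y$ solve
\[
\ddot Y=(1-\eps^2\xi^2-i\Gamma\eps)Y,\qquad Y(0)=\dot Y(0)=1 .
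\]

\begin{lem}\label{lem:Y}
For small $\eps\ge0$, $Y$ has no zeros on $[0,\infty)$ and is unbounded. The functions $\Phi(\xi)=\int_\xi^\infty Y^{-2}$ and $\Phi^*(\xi)=\sup_{\eta\ge\xi}|\Phi(\eta)|$ satisfy
\begin{equation}\label{kernel}
\big(1+g_\eps|Y|^{2-\sigma}\big)\Phi^*\le C\jb\xi^{-2}\qquad(\xi\ge0),
\end{equation}
with $C$ independent of $\eps$.
\end{lem}

\begin{proof}
For $\eps=0$ we have $Y=e^\xi$. Let $\eps>0$, and in this proof write $x=\eps\xi$. We have
\[
j:=-\operatorname{Im}(\bar Y\dot Y)=\Gamma\eps\int_0^\xi|Y|^2 ,
\]
so $Y$ does not vanish. Moreover $\frac{d^2}{d\xi^2}|Y|\ge(1-x^2)|Y|$. Thus $m=\frac d{d\xi}\log|Y|$ satisfies $m(0)=1$ and $\dot m\ge\frac34-m^2$ for $x\le\frac12$. It follows that
\begin{equation}\label{Y1}
|Y(\xi)|\ge e^{(\xi-\eta)/2}|Y(\eta)|\qquad(0\le\eta\le\xi\le1/(2\eps)).
\end{equation}

Next let $1\le\xi\le3/\eps$ and $S=\max_{[0,\xi]}|Y|$. On $[0,\xi]$ we have $|\ddot Y|\le CS$, hence $|\dot Y|\le CS$, hence $\int_0^\xi|Y|^2\ge S^2/C$. So $\eps S^2/C\le j(\xi)\le CS|Y(\xi)|$, that is,
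\begin{equation}\label{Y2}
|Y(\xi)|\ge C^{-1}\eps\max_{[0,\xi]}|Y|\qquad(1\le\xi\le3/\eps).
\end{equation}

For $x\ge2$ let $q=(x^2-1+i\Gamma\eps)^{1/2}$. Then $\operatorname{Im}q\approx\eps/x$, and more precisely $\operatorname{Im}q=\eps(\frac{\Gamma}{2x}+O(x^{-3}))$. Also $\int_{2/\eps}^\infty|q^{-1/2}\frac{d^2}{d\xi^2}q^{-1/2}|\,d\xi=O(\eps)$. The Liouville--Green theorem \cite[Chapter 6]{Ol} gives solutions
\[
Y_\pm=q^{-1/2}\exp\Big(\pm i\int_{2/\eps}^\xi q\Big)(1+O(\eps)),\qquad \dot Y_\pm=\pm iqY_\pm(1+O(\eps)),
\]
uniformly in $x\ge2$. In particular $|Y_+|\approx x^{-2a-1}$ and $|Y_-|\approx x^{2a}$.

Write $Y=B_+Y_++B_-Y_-$. The inequality $j\ge0$ at $x=2$ gives $|B_+|\le(1+O(\eps))|B_-|$. For $x\ge3$ the ratio $|Y_+/Y_-|$ is at most a fixed number less than $1$, so $|Y|\approx|B_-|x^{2a}$. The derivative of $Y_+/Y$ is a constant of modulus $\approx|B_-|$ times $Y^{-2}$. Hence $|\Phi|\approx|B_-|^{-2}x^{-4a-1}$, and $|Y|^2\Phi^*\le C$ for $x\ge3$.

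Combining this with \eqref{Y1} and \eqref{Y2}, we find
\begin{align*}
&|Y|^2\Phi^*\le C\eps^{-3},&&|Y|\ge C^{-1}\eps e^{1/(8\eps)}x^{2a}&&(x\ge\tfrac14),\\
&|Y|^2\Phi^*\le 1+C\eps^{-3}e^{-1/(4\eps)},&&|Y|\ge e^{\xi/2}&&(x\le\tfrac14).
\end{align*}
Since $g_\eps\le C\jb\xi^{2a\sigma-2}$, these bounds imply \eqref{kernel}.
\end{proof}

Solutions of \eqref{psi} are global, because $f$ is sublinear. To a solution $\psi$ we associate
\[
h(\xi)=\psi(\xi)/Y(|\xi|).
\]

\begin{lem}\label{lem:cont}
The limits $h(\pm\infty)$ exist. Let $\mathcal K\subset\C^2$ be a compact set of Cauchy data $(\psi(0),\dot\psi(0))$ such that, for $\eps=0$, $h$ has no zeros on $[-\infty,\infty]$. Then the same is true for small $\eps$, and $h\in C([-\infty,\infty])$ depends continuously on $\eps\ge0$ and on the data in $\mathcal K$.
\end{lem}

\begin{proof}
The equation is even in $\xi$, so we consider $\xi\ge0$. Integrating the identity $\frac d{d\xi}(Y^2\dot h)=-g_\eps|Y|^{-\sigma}Y^2f(h)$ twice gives
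\begin{align*}
h(\xi)={}&h(0)+\dot h(0^+)\big(\Phi(0)-\Phi(\xi)\big)\\
&-\int_0^\xi\big(\Phi(\eta)-\Phi(\xi)\big)\big(g_\eps|Y|^{-\sigma}Y^2f(h)\big)(\eta)\,d\eta .
\end{align*}
By \eqref{kernel}, the bound $|f(h)|\le1+|h|$ and Gronwall's lemma, $|h|\le C$. Splitting the integral at any $\xi_0\ge1$, we see that $h(\infty)$ exists and that
\[
|h(\xi)-h(\infty)|\le C(\xi_0)\xi^{-2}+C/\xi_0\qquad(\xi\ge\xi_0).
\]
The constants are uniform for small $\eps$ and bounded data. Hence so is the convergence at infinity.

On a bounded interval, a solution without zeros is unique and depends continuously on $\eps$ and the data, since $f$ is smooth away from $0$. We obtain continuity in $C([-\infty,\infty])$ at every solution without zeros. Applied at $\eps=0$, this shows that $h$ has no zeros on $[-\infty,\infty]$ for small $\eps$ and data in $\mathcal K$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:prof}
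There are $\omega>0$, $c\in\C\setminus\{0\}$ and smooth solutions $U_\kappa$ of \eqref{prof}, $|\kappa|\le\kappa_0$, without zeros, such that $U_\kappa\sim c|y|^{2\alpha}$ as $y\to\pm\infty$ and $U_\kappa/U_0$ has winding number $\kappa$.
\end{lem}

\begin{proof}
For $\eps=0$, \eqref{psi} is the central force problem $\ddot\psi=\psi-f(\psi)$. The angular momentum $\ell=\operatorname{Im}(\bar\psi\dot\psi)$ is constant, and $\rho=|\psi|$ satisfies
\[
\ddot\rho=\mathcal F_\ell(\rho):=\rho-\rho^{1-\sigma}+\ell^2\rho^{-3}.
\]
Since $\mathcal F_0'(1)=\sigma>0$, there is $\ell_0>0$ such that, for $|\ell|\le\ell_0$, $\mathcal F_\ell$ has a zero $\rho_\ell\in(\frac12,1]$ that is continuous in $\ell$, and $0<\mathcal F_\ell(\rho)\le\rho$ for $\rho>\rho_\ell$.

For $0<\lambda<1$ let $\Psi$ be the solution with $\Psi(0)=\rho_\ell+\lambda$ and $\dot\Psi(0)=i\ell/\Psi(0)$. Its modulus $\rho$ is even and convex, and tends to infinity. For $\xi\geq0$, conservation of energy gives $\dot\rho\le\rho$ and $\dot\rho/\rho=1+O(\rho^{-\sigma})$. So $\log\rho-\xi$ has a finite limit $\Lambda(\lambda,\ell)$ as $\xi\to\infty$. The total increment of $\arg\Psi$ is $\Theta=\ell\int_\R\rho^{-2}$. If $\xi_*>0$ is defined by $\rho(\xi_*)=2$, then
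\[
\Lambda\le\log2-\xi_*,\qquad |\Theta|\ge|\ell|\,\xi_*/2 .
\]
As $\rho_\ell$ is an equilibrium of the radial equation, $\xi_*\to\infty$ when $\lambda\to0$, uniformly in $\ell$. By Lemma \ref{lem:cont}, $\Lambda$ is continuous.

Choose $\lambda_2$ so small that $|\Theta|>2\pi\kappa_0$ for $\lambda\le\lambda_2$ and $\ell=\pm\ell_0$. Then choose $\Lambda_*<\min_\ell\Lambda(\lambda_2,\ell)$, and finally $\lambda_1\in(0,\lambda_2)$ with $\max_\ell\Lambda(\lambda_1,\ell)<\Lambda_*$. For
\[
(\tau,\lambda,\ell)\in[-1,1]\times[\lambda_1,\lambda_2]\times[-\ell_0,\ell_0],
\]
solve \eqref{psi} with Cauchy data $(\Psi(\tau),\dot\Psi(\tau))$ at $\xi=0$, and form the vector
\[
\Big(\tfrac12\log\Big|\frac{h(\infty)}{h(-\infty)}\Big|,\quad \tfrac12\log|h(\infty)h(-\infty)|-\Lambda_*,\quad \big[\arg h\big]_{-\infty}^{\infty}-2\pi\kappa\Big).
\]
For $\eps=0$ it equals $(\tau,\Lambda-\Lambda_*,\Theta-2\pi\kappa)$. Each component has strictly opposite signs on the corresponding pair of faces of the box. By Lemma \ref{lem:cont} this remains true for some $\eps>0$ and all $|\kappa|\le\kappa_0$. We fix this $\eps$, and thereby $\omega$.

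The Poincar\'e--Miranda theorem gives a zero of the vector. Multiplying the corresponding solution by a constant of modulus one, we obtain $h_\kappa$ with $h_\kappa(\pm\infty)=e^{\Lambda_*}$ and winding number $\kappa$. Put
\[
U_\kappa(y)=\omega^{-1/\sigma}e^{iy^2/8}Y(\sqrt\omega|y|)\,h_\kappa(\sqrt\omega y).
\]
For $y>0$ the factor in front of $h_\kappa$ is an unbounded linear combination of $E_1$ and $E_2$. It is therefore asymptotic to a nonzero multiple of $y^{2\alpha}$, and it is even.
\end{proof}

From now on $U$ denotes any one of the $U_\kappa$. Since $(i\alpha-\frac i2y\pa_y)|y|^{2\alpha-2n}=in|y|^{2\alpha-2n}$, equation \eqref{prof} has a unique formal solution $\sum_{n\geq0} c_n|y|^{2\alpha-2n}$ with $c_0=c$. Let $U^{[L]}$ be the sum of its terms with $n\le L$. It does not depend on $\kappa$.

\begin{lem}\label{lem:exp}
If $L\ge2a$ and $0\le j\le k+1$, then $\pa_y^j(U-U^{[L]})=O(|y|^{j-k-1})$ as $|y|\to\infty$.
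\end{lem}

\begin{proof}
By symmetry let $y\to+\infty$. We have $D:=U-U^{[L]}=o(y^{2a})$. Suppose that $D=O(y^\lambda)$ with $1-k\le\lambda\le2a$. The error of $U^{[L]}$ in \eqref{prof} is $O(y^{2a-2L-2})$, and $g\,(f(U)-f(U^{[L]}))=O(y^{-2}|D|)$. Hence
\[
D''-\tfrac i2yD'+i\alpha D=O(y^{\lambda-2}).
\]
Write $(D,D')=B_1(E_1,E_1')+B_2(E_2,E_2')$. By \eqref{fund}, $B_1'=O(y^{\lambda-2a-3})$ and $B_2'=O(y^{\lambda+2a-2})$. As $\lambda+2a-1>0$, we get $B_2=O(y^{\lambda+2a-1})$. As $D=o(y^{2a})$, we get $B_1(\infty)=0$ and $B_1=O(y^{\lambda-2a-2})$. So $D=O(y^{\lambda-2})$ and $D'=O(y^{\lambda-1})$.

Starting from $\lambda=2a$, after finitely many steps we may take $\lambda=1-k$. This proves the cases $j=0,1$. The other cases follow inductively by differentiating the equation for $D$, each derivative costing at most one power of $y$.
\end{proof}

Let $\Sigma$ be the space with norm $\|w\|_\Sigma=\sum_{j\le k}\|\jb y^{k-j}\pa_y^jw\|_{L^2(dy)}$. \emph{At time $t$, norms involving $\Sigma$ are always computed in the variable $y=z/\sqrt t$.} The operators $e^{i\lambda\pa_y^2}$, $0\le\lambda\le1$, are uniformly bounded on $\Sigma$. The dilation $w\mapsto w(\lambda\,\cdot)$, $\lambda\ge1$, has norm at most $\lambda^k$. So a solution of $i\pa_tw+\pa_z^2w=0$ satisfies
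\begin{equation}\label{free}
\|w(t)\|_\Sigma\le C(t/t')^b\|w(t')\|_\Sigma\qquad(0<t'\le t).
\end{equation}
For a pair $w=(w_1,w_2)$ put $\cV w=\big(|Q|^{r_2}f'(t^\alpha U)w_1,\,0\big)$.

\begin{lem}\label{lem:green}
For all but finitely many $\nu>a$, and all $T\le1$, there is a real-linear operator $\cG_\nu$ with the following property. If $e\in C((0,T];\Sigma\times\Sigma)$ and $\|e(t)\|_\Sigma\le t^{\nu-1}$, then $w=\cG_\nu e$ belongs to $C((0,T];\Sigma\times\Sigma)$ and
\[
i\pa_tw+\pa_z^2w+\cV w=e,\qquad \|w(t)\|_\Sigma\le C_\nu t^\nu ,
\]
with $C_\nu$ independent of $T$.
\end{lem}

\begin{proof}
For $w_2$ use Duhamel's formula from $t=0$, together with \eqref{free} and $\nu>b$. For the first component set $\tau=\log t$ and $w_1=t^{i\omega}\tilde w(\tau,y)$. The equation becomes
\[
\pa_\tau\tilde w=\big(i\pa_y^2+\tfrac y2\pa_y-i\omega\big)\tilde w+B\tilde w+\tilde e,\qquad B=igf'(U),\quad \tilde e=-it^{1-i\omega}e_1 .
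\]
By Lemma \ref{lem:exp}, the coefficients of $B$ and their derivatives up to order $k$ are $O(\jb y^{-2})$. Let $S(\tau)$ and $S_0(\tau)$ be the groups on $\Sigma$ generated with and without $B$. By \eqref{free}, $\|S_0(\tau)\|\le Ce^{b\tau}$ for $\tau\ge0$.

We claim that
\[
S(1)-S_0(1)=\int_0^1S(1-\tau)BS_0(\tau)\,d\tau
\]
is compact. Let $w^n\rightharpoonup0$ in $\Sigma$. Then $w^n\to0$ in $L^2$, so $S_0(\cdot)w^n\to0$ in $C([0,1];L^2)$. By local smoothing \cite{CS}, this sequence is bounded in $L^2(0,1;H^{k+1/2}_{\rm loc})$. It therefore tends to $0$ in $L^2(0,1;H^k_{\rm loc})$. It is also bounded in $L^\infty(0,1;\Sigma)$. The decay of $B$ now gives $\int_0^1\|BS_0(\tau)w^n\|_\Sigma\,d\tau\to0$, which proves the claim.

The complexification of $S(1)$ thus has essential spectral radius at most $e^b$. Its spectrum in $\{|\zeta|\ge e^a\}$ is a finite set of eigenvalues. Suppose that none has modulus $e^\nu$, and let $\Pi$ be the Riesz projection associated with $\{|\zeta|>e^\nu\}$. It is real and commutes with $S(\tau)$. For some $\eta>0$,
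\[
\|S(\tau)(1-\Pi)\|\le Ce^{(\nu-\eta)\tau},\qquad \|S(-\tau)\Pi\|\le Ce^{-(\nu+\eta)\tau}\qquad(\tau\ge0).
\]
Since $\|\tilde e(\tau)\|_\Sigma\le e^{\nu\tau}$, the required solution is
\[
\tilde w(\tau)=\int_{-\infty}^\tau S(\tau-\tau')(1-\Pi)\tilde e(\tau')\,d\tau'-\int_\tau^{\log T}S(\tau-\tau')\Pi\,\tilde e(\tau')\,d\tau' .\qedhere
\]
\end{proof}

The last lemma will let us correct $Q$ without producing oscillations. Let $\cS^\lambda$ be the class of smooth functions on $\{t\ge0,\ 0<\varrho\le\varrho_0\}\times\R^{N-1}$, for some $\varrho_0>0$, such that
\[
|\pa_t^n\pa_z^j\pa_{x'}^lw|\le C_{njl}\,\varrho^{\lambda-2n-j}\jb{x'}^{-|l|}\qquad\text{for all }n,j,l .
\]

\begin{lem}\label{lem:con}
Let $\lambda>0$ not be an integer and let $e\in\cS^{\lambda-2}$. Then, after decreasing $\varrho_0$, there is $w\in\cS^\lambda$ with $i\pa_tw+\pa_z^2w=e$.
\end{lem}

\begin{proof}
The construction is linear and $x'$ is only a parameter, so we omit it. By a dyadic partition of unity in $\varrho$, write $e=\sum_{m\ge m_0}e_m$ near $\varrho=0$, with $e_m$ supported in $\varrho\approx2^{-m}$. Solve backwards in time:
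\[
w_m(t)=i\int_t^\infty e^{i(t-t')\pa_z^2}e_m(t')\,dt'\qquad(t\ge0).
\]
This function vanishes for $t\ge C4^{-m}$. The free group preserves the Schwartz class, so by scaling
\[
|\pa_t^n\pa_z^jw_m|\le C_{njA}\,2^{-m(\lambda-2n-j)}(1+2^m\varrho)^{-A}\qquad\text{for every }A .
\]
Let $T_m$ consist of the terms $t^nz^j$ with $2n+j<\lambda$ in the Taylor series of $w_m$ at the origin. Since $e_m=0$ near the origin, $T_m$ solves the free equation. We use Taylor's formula if $2^m\varrho\le1$, and estimate $w_m$ and $T_m$ separately otherwise. This gives
\[
|\pa_t^n\pa_z^j(w_m-T_m)|\le C\varrho^{\lambda-2n-j}\min\big\{(2^m\varrho)^{\lceil\lambda\rceil-\lambda},(2^m\varrho)^{\lfloor\lambda\rfloor-\lambda}\big\}.
\]
Hence $w=\sum_m(w_m-T_m)$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We first define the datum. For $0<\theta\le1$ let
\[
m_2=\theta\jb{x'}^{-N},\qquad m_1=(r_1\beta m_2^{r_2})^{1/\sigma},\qquad M_i=\jb z^{-1}m_i\big(x'/\jb z^\gamma\big).
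\]
Thus $m_1$ is a multiple of $\jb{x'}^{-N_1}$, where $N_1=Nr_2/\sigma>N$. The exponent $\gamma>0$ is fixed so that $\gamma N_1<\min\{1,r_1+r_2-2\}$. Then $M_i\in L^2(\R^N)$ and
\begin{equation}\label{weights}
\begin{gathered}
\jb z^{-1}m_i\le M_i\le m_i,\qquad M_1^{r_1-1}M_2^{r_2-1}\le Cm_1/m_2\le C,\\
M_1^{r_1-2}M_2^{r_2}+M_1^{r_1}M_2^{r_2-2}\le C\jb z^{2-r_1-r_2}.
\end{gathered}
\end{equation}
We use two symbols for estimates that are uniform in $t$:
\begin{align*}
w&=O_*(A)&&\text{if }\ |\pa_z^j\pa_{x'}^lw|\le C_{jl}A|z|^{-j}(\jb z^\gamma+|x'|)^{-|l|}\ \text{ for all }j,l,\\
w&=\cO(A)&&\text{if }\ |\pa_y^j\pa_{x'}^lw|\le C_{l}A\jb{x'}^{-|l|}\ \text{ for }j\le k\text{ and all }l .
\end{align*}
Where $|y|\ge1$, the first implies the second.

There is a function $\phi$, defined for $\varrho\le\varrho_0\le1$, such that
\begin{equation}\label{phi}
\phi\in m_2\big(Q+\cS^{2b+1}\big),\qquad i\pa_t\phi+\Delta\phi+\mu_2|\phi|^{p_2-2}\phi\in m_2\cS^{2a}.
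\end{equation}
Indeed, the error of $m_2Q$ in this equation lies in $m_2\cS^{2b}\subset m_2\cS^{\lambda-2}$, where $\lambda=2b+\frac32$. Lemma \ref{lem:con} removes an error in $m_2\cS^{\lambda-2}$ by a correction in $m_2\cS^\lambda$. The new error comes from $\Delta'$ and from the nonlinearity. It lies in $m_2\cS^\lambda$ if $\varrho_0$ is so small that $|\phi/(m_2Q)-1|\le\frac12$. Finitely many such steps give \eqref{phi}. The constants and $\varrho_0$ can be taken independent of $\theta$.

Let $z_0=\varrho_0/2$. Define
\[
\varphi^\theta=\big(c\,m_1|z|^{2\alpha},\,\phi|_{t=0}\big)\quad(|z|\le z_0),\qquad \varphi^\theta=(M_1,M_2)\quad(|z|\ge2z_0),
\]
and in between interpolate the logarithms of the components by a cutoff in $z$. Then $\varphi^\theta\to0$ in $\cH^k$ as $\theta\to0$.

Each component of $\varphi^*$ has a smooth argument on $\R^N$. After truncation, $\varphi^*$ is therefore approximated in $\cH^s$ by pairs $(A_1e^{iS_1},A_2e^{iS_2})$ with real $A_j,S_j\in C_c^\infty$ and $A_j\ge0$. By a translation we may assume that these functions are supported in $\{z>1\}$. We set
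\[
\varphi_j=(\varphi_j^\theta+A_j)e^{iS_j},\qquad j=1,2,
\]
and fix $\theta$ so small that $\varphi$ lies in the prescribed neighbourhood. For $|z|\ge z_0$ we have $\varphi_i=O_*(M_i)$ and $|\varphi_i|\approx M_i$. The datum $\varphi$ does not depend on $\kappa$.

Put $\bar\varrho=\min\{1,\varrho\}$, $W_1=\bar\varrho^{\,2a}M_1$ and $W_2=\bar\varrho^{\,2b}M_2$. We say that a pair $u$ \emph{has size $W$} if $u_i=\cO(W_i)$ and $|u_i|\approx W_i$. The coefficients of the blocks $F'_{ij}(u)$ of $F'(u)$ are sums of \emph{monomials} $C|u_1|^{s_1}|u_2|^{s_2}u_1^{j_1}u_2^{j_2}$, with $s_1,s_2\in\R$ and $j_1,j_2\in\mathbb Z$. Suppose that $u$ has size $W$. By the chain rule, \eqref{weights} and $a>b+1$, the monomials are
\begin{equation}\label{blocks}
\cO(\bar\varrho^{\,-2})\ \text{ in }F'_{11},\qquad \cO(m_1/m_2)\ \text{ in }F'_{12}\text{ and }F'_{21},\qquad \cO(1)\ \text{ in }F'_{22}.
\end{equation}

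Fix an integer $K_0\ge k+2(N_1+N+1)$. For pairs $w$ we use the norms
\begin{align*}
\|w\|_{X_{n,K}}&=\sum_{i=1}^2\sum_{|l|\le K}\sup_{x'}\ m_i^{-1}\jb{x'}^{2n+|l|}\|\pa_{x'}^lw_i\|_\Sigma,\\
\|w\|_Z&=\sum_{i=1}^2\sum_{|l|\le K_0}\big\|\jb{x'}^{K_0-|l|}\pa_{x'}^lw_i\big\|_{L^2(\R^{N-1};\Sigma)} .
\end{align*}
For functions of $t$ with values in $X_{n,K}$, we require the $\pa_{x'}^lw_i$ to be continuous in $(t,x')$ with values in $\Sigma$. The operator $\cG_\nu$ acts at fixed $x'$, commutes with $\pa_{x'}$, and preserves this continuity by dominated convergence. So Lemma \ref{lem:green} also holds in $X_{n,K}$. Below, $T\leq1$ is decreased finitely many times.

\begin{lem}\label{lem:app}
Let $\delta=1/(8a+4k+8)$ and $R=t^{-2\delta}$. For each profile $U$ there is a smooth pair $v$ of size $W$ on $(0,T]\times\R^N$ such that:
\begin{itemize}
\item[(i)] $v\in C([0,T];\cH^k)$ and $v(0)=\varphi$;
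\item[(ii)] $\|\cE(v)\|_{X_{0,K}}\le C_Kt^{a-1+\delta}$ for every $K$;
\item[(iii)] $F'_{11}(v)-|Q|^{r_2}f'(t^\alpha U)=\cO(t^{\delta-1})$;
\item[(iv)] $v_1=m_1t^\alpha U(y)(1+O(R^{-1}))$ for $|y|\le2R$, and $v$ is independent of $\kappa$ for $|y|\ge2R$.
\end{itemize}
\end{lem}

\begin{proof}
On $\{z\neq0\}$ the components of $\varphi$ are smooth and have no zeros. So \eqref{sys} has there a unique formal solution $\sum t^n\varphi^{(n)}$ with $\varphi^{(0)}=\varphi$. Let $L\ge2a$ be a large integer, and set
\[
P=\sum_{n\le L}t^n\varphi^{(n)},\qquad I=\big(m_1t^\alpha U(y),\,\phi\big),\qquad v=\chi I+(1-\chi)P .
\]
Here $\chi=\chi_0(y/R)$, where $\chi_0\in C_c^\infty(-2,2)$, $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$.

\smallskip
\noindent\emph{Step 1: the region $|y|\ge R$.}
Let $\eta=\min\{2\gamma,p_1-2,p_2-2,r_1+r_2-2\}$. For $|z|\ge z_0$, both $\Delta$ and $F$ gain a factor $|z|^{-\eta}$, by \eqref{weights}. By induction, $\varphi_i^{(n)}=O_*(M_i|z|^{-n\eta})$. Taylor's formula in the variable $t|z|^{-\eta}$ gives $\cE_i(P)=O_*(M_it^L|z|^{-L\eta})$.

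For $0<|z|\le z_0$ we claim that
\begin{equation}\label{coef}
\begin{aligned}
\varphi_1^{(n)}&=m_1c_n|z|^{2\alpha-2n}+O_*(m_1|z|^{2a+1-2n}),\\
\varphi_2^{(n)}&=\tfrac1{n!}\pa_t^n\phi|_{t=0}+O_*(m_2|z|^{2a+1-2n}).
\end{aligned}
\end{equation}
This is clear for $n=0$. Assume it up to order $n$, and regard the formal solution $u$ as a series in $\tau=t/z^2$. The series $u^\flat=|z|^{2\alpha}\sum c_j\tau^j$ solves \eqref{model} formally. Up to order $\tau^n$, the series $u_1$ and $u_2$ agree with $m_1u^\flat$ and $m_2Q$ with relative errors $O_*(|z|)$. Recall that $r_1\beta m_2^{r_2}=m_1^\sigma$, and note that the coupling term in $F_2$ is $O_*(m_2|z|^{4a-2b-2})$. Hence, coefficient by coefficient up to $\tau^n$,
\begin{align*}
F_1(u)+\Delta'u_1&=m_1|Q|^{r_2}f(u^\flat)+O_*(m_1|z|^{2a-1}),\\
F_2(u)+\Delta'u_2&=\mu_2|\phi|^{p_2-2}\phi+\Delta'\phi+O_*(m_2|z|^{2a-1}).
\end{align*}
Applying $\pa_z^2$ to the remainders in \eqref{coef} gives terms of the same order, and the error in \eqref{phi} is smaller. Since $\pa_t=z^{-2}\pa_\tau$, we obtain \eqref{coef} for $n+1$.

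It follows that $P$ has size $W$ in $|y|\ge R$. Taylor's formula in $\tau$ gives $\cE_i(P)=O_*(m_i|z|^{-2}\tau^L)$ for $|z|\le z_0$, and $\tau\le R^{-2}=t^{4\delta}$. For $L$ large we conclude that
\begin{equation}\label{outer}
\cE_i(P)=O_*\big(m_it^{a+k+1}\jb z^{-k-1}\big)\qquad(|y|\ge R).
\end{equation}

\smallskip
\noindent\emph{Step 2: the region $|y|\le2R$.}
By Lemma \ref{lem:exp} and \eqref{phi}, $I$ has size $W$, and $|\phi/m_2|^{r_2}=|Q|^{r_2}(1+\cO(\varrho))$. Our choice of $\delta$ means that $t^{1/2}R^{2a+k+2}=1$. From \eqref{model} and \eqref{phi} we get
\begin{equation}\label{inner}
\cE_i(I)=\cO(m_i\varrho^{2a-1})=\cO(m_it^{a-1}R^{-k-1}).
\end{equation}

\smallskip
\noindent\emph{Step 3: the overlap $R\le|y|\le2R$.}
Let $D=I-P$. By \eqref{coef},
\[
D_1=m_1t^\alpha(U-U^{[L]})+O_*(m_1|z|^{2a+1}),\qquad D_2=O_*\big(m_2(\tau^{L+1}+|z|^{2a+1})\big).
\]
Here $|z|^{2a+1}\le Ct^aR^{-k-1}$. For $L$ large, Lemma \ref{lem:exp} yields
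\begin{equation}\label{D}
|\pa_y^j\pa_{x'}^lD_i|\le C_l\,m_i\jb{x'}^{-|l|}t^aR^{j-k-1}\qquad(j\le k+1).
\end{equation}
In particular $D_i=\cO(R^{-1}W_i)$. So (iv) holds, and $P+\lambda D$ and $P+\lambda\chi D$ have size $W$, uniformly in $0\le\lambda\le1$. Now
\begin{align*}
\cE(v)={}&\chi\cE(I)+(1-\chi)\cE(P)+(i\pa_t\chi+\pa_z^2\chi)D+2\pa_z\chi\,\pa_zD\\
&+\chi\int_0^1\big[F'(P+\lambda\chi D)-F'(P+\lambda D)\big]D\,d\lambda .
\end{align*}
We have $\pa_t\chi,\pa_z^2\chi=\cO(t^{-1})$ and $\pa_z\chi\,\pa_zD=\cO(t^{-1}R^{-1})\pa_yD$. By \eqref{blocks} and \eqref{outer}--\eqref{D},
\[
|\pa_y^j\pa_{x'}^l\cE_i(v)|\le C_l\,m_i\jb{x'}^{-|l|}t^{a-1}R^{j-k-1}\qquad(j\le k,\ |y|\le2R).
\]
This region thus contributes at most $Ct^{a-1}R^{-1/2}=Ct^{a-1+\delta}$ to the norm in (ii). By \eqref{outer} and $\jb y\le t^{-1/2}\jb z$, the region $|y|\ge2R$ contributes at most $Ct^a$. This proves (ii).

The difference in (iii) is $\cO(\varrho^{-1})=\cO(t^{-1/2})$ for $|y|\le R$. For $|y|\ge R$ each of its two terms is $\cO(t^{-1}R^{-2})$. This proves (iii).

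Finally, since $k=2b<2a$, the estimates above bound the $x$-derivatives of $v_i$ up to order $k$ by $CM_i$, uniformly in $t$. For $z\ne0$ they converge to those of $\varphi_i$ as $t\to0$. Dominated convergence gives (i).
\end{proof}

\begin{lem}\label{lem:nl}
Let $X=X_{n,K}$, or let $X=Z$ and $K=K_0$. There are $\eta_0,C>0$, depending only on $X$ and $v$, with the following property. If $w=w'+w''$ and
\[
\eta:=t^{-a}\big(\|w'\|_{X_{0,K}}+\|w''\|_X\big)\le\eta_0,
\]
then $|w_i|\le\frac12|v_i|$ and
\[
\|F'(v+w)-\cV\|_{X\to X}\le C(t^\delta+\eta)/t,\qquad \|F'(v+w)\|_{X\to X}\le C/t .
\]
\end{lem}

\begin{proof}
The two components of $X$ differ at most by a smooth weight, so they have the same pointwise multipliers. These form a Banach algebra $\mathcal M\subset L^\infty$, invariant under conjugation, in which the functions $\cO(1)$ are bounded.

Since $k\ge4$, we have $\|\jb y\pa_y^jw\|_\infty\le C\|w\|_\Sigma$ for $j\le k/2$. Leibniz's rule then gives $\|\jb yw\tilde w\|_\Sigma\le C\|w\|_\Sigma\|\tilde w\|_\Sigma$. Applying Leibniz's rule in $x'$ as well, we obtain
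\begin{equation}\label{mult}
\|\jb yw_i/m_i\|_{\mathcal M}\le C\big(\|w'\|_{X_{0,K}}+\|w''\|_X\big).
\end{equation}
To treat $w''$ when $X=Z$, note that one factor in each product carries at most $K_0/2$ derivatives in $x'$. By Sobolev's inequality and the choice of $K_0$, that factor lies in $L^\infty(\R^{N-1};\Sigma)$ even after multiplication by $\jb{x'}^{N_1}$.

By \eqref{weights}, $1/v_i=\cO(t^{-a}\jb y/m_i)$. So \eqref{mult} shows that $\zeta_i=w_i/v_i$ satisfies $\|\zeta_i\|_{\mathcal M}\le C\eta$. For each monomial $\mathfrak m$, the quotient $\mathfrak m(v+w)/\mathfrak m(v)$ is a fixed power series in $\zeta_1,\bar\zeta_1,\zeta_2,\bar\zeta_2$. It has constant term $1$ and converges in the unit polydisc. Hence it differs from $1$ by at most $C\eta$ in $\mathcal M$. The conclusion follows from \eqref{blocks}, Lemma \ref{lem:app} (iii) and $\bar\varrho^{\,2}\ge t$.
\end{proof}

We now improve the approximation, treating $\Delta'$ as an error. Each step gains a power of $t$ and decay in $x'$. Fix $\nu\in(a,a+\delta)$ such that Lemma \ref{lem:green} applies to $\nu+n$ for all integers $n\ge0$.

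\begin{lem}\label{lem:it}
For all integers $n,K\ge0$ there are $T>0$ and $w^n$ such that, on $(0,T]$,
\[
\|w^n\|_{X_{0,K}}\le Ct^\nu,\qquad \|\cE(v+w^n)\|_{X_{n,K}}\le Ct^{\nu+n-1}.
\]
\end{lem}

\begin{proof}
For $n=0$ take $w^0=0$. Suppose that $w^n$ is given for $(n,K+2)$, and put $\tilde v=v+w^n$. Consider the map
\[
w\mapsto-\cG_{\nu+n}\big[\cE(\tilde v)+F(\tilde v+w)-F(\tilde v)-\cV w\big]
\]
in the norm $\sup_{0<t\le T}t^{-\nu-n}\|w\|_{X_{n,K+2}}$. The image of $0$ has norm at most some $A$ independent of $T$. By Lemma \ref{lem:nl}, the Lipschitz constant on the ball of radius $2A$ is $O(T^{\nu-a})$. For small $T$ there is therefore a fixed point $w$ in this ball. It satisfies
\[
i\pa_tw+\pa_z^2w+F(\tilde v+w)-F(\tilde v)=-\cE(\tilde v),
\]
that is, $\cE(\tilde v+w)=\Delta'w$. Since $\|\Delta'w\|_{X_{n+1,K}}\le C\|w\|_{X_{n,K+2}}\le Ct^{\nu+n}$, we may take $w^{n+1}=w^n+w$.
\end{proof}

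\begin{proof}[Proof of Theorem \ref{th:main}]
The group $e^{it\Delta'}$ is bounded on $Z$ for $|t|\le1$. By \eqref{free}, $e^{i(t-t')\Delta}$ therefore maps $Z$ at time $t'$ to $Z$ at time $t$ with norm at most $C_0(t/t')^b$. Let $C_1$ be the constant of Lemma \ref{lem:nl} for $X=Z$. Neither constant depends on $n$. Choose $n$ with
\[
2n\ge K_0,\qquad \nu+n-b\ge2C_0C_1 .
\]
Take $w^n$ from Lemma \ref{lem:it} with $K=K_0$, and put $\tilde v=v+w^n$. As $X_{n,K_0}\subset Z$, we have $\|\cE(\tilde v)\|_Z\le Ct^{\nu+n-1}$. Consider the map
\[
w\mapsto i\int_0^te^{i(t-t')\Delta}\big[\cE(\tilde v)+F(\tilde v+w)-F(\tilde v)\big](t')\,dt'
\]
in the norm $\sup_{0<t\le T}t^{-\nu-n}\|w\|_Z$. The image of $0$ is bounded independently of $T$. On any fixed ball, Lemma \ref{lem:nl} applies once $T$ is small, because $\nu>a$. The Lipschitz constant is then at most $C_0C_1/(\nu+n-b)\le\frac12$. We obtain a fixed point $w$, and $u=v+w^n+w$ solves \eqref{sys}.

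In the original variables, $\|w^n+w\|_{\cH^k}\le Ct^{\nu-k/2}\to0$ as $t\to0$. Thus $u\in C([0,T];\cH^k)$ and $u(0)=\varphi$. Moreover $|u_i-v_i|\le\frac12|v_i|$, so $|u_i|\approx W_i$. Together with \eqref{weights}, this proves (ii) and shows that $u$ is bounded.

On bounded subsets of $\C^2$ the map $F$ is continuous and $|F(u)|\le C|u|$. Hence $F$ is $L^2$-continuous on sets that are bounded in $L^\infty$. It follows that $u\in C^1([0,T];\cH^0)\cap C([0,T];\cH^2)$, and that the masses and the energy can be differentiated in $t$. We find
\begin{gather*}
\frac d{dt}\|u_j\|_2^2=-2\operatorname{Im}\int(\Delta u_j+F_j(u))\bar u_j=0,\\
\frac d{dt}J(u)=-\operatorname{Re}\int(\Delta u+F(u))\cdot\overline{\pa_tu}=0 .
\end{gather*}
This proves (i).

Let $v^\kappa$ and $u^\kappa$ be obtained in this way from $U=U_\kappa$, on a common interval $[0,T]$. Fix $t>0$ and $x'$. The quotient $u_1^\kappa/v_1^\kappa$ stays within $\frac12$ of $1$. It tends to $1$ as $|z|\to\infty$, since $|v_1^\kappa|^{-1}\le C(t,x')\jb y$ and $\jb y\Sigma\subset H^1(\R)$. By Lemma \ref{lem:app} (iv), $v_1^\kappa/v_1^0$ equals $1$ for $|y|\ge2R$ and equals $(U_\kappa/U_0)(1+O(R^{-1}))$ for $|y|\le2R$. For small $T$, the winding number of $u_1^\kappa/u_1^0$ is therefore that of $U_\kappa/U_0$, namely $\kappa$. This proves (iii).
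\end{proof}

\section{Proof of Theorem \ref{th:dich}}\label{sec:dich}

We need a weak--strong uniqueness criterion. Theorem \ref{th:main} (ii) shows that its integrability condition cannot be replaced by a bound $C/t$.

\begin{lem}\label{lem:ws}
Assume (H0), and let $u,\tilde u$ be solutions on $[0,T]$ with $u(0)=\tilde u(0)$. Suppose that, whenever $\{i,j\}=\{1,2\}$ and $r_i<2$, we have $u_i\ne0$ a.e.\ and $|u_i|^{r_i-2}|u_j|^{r_j}\in L^1(0,T;L^\infty)$. Then $u=\tilde u$.
\end{lem}

\begin{proof}
For $1<r<2$, $\zeta\ne0$ and any $\tilde\zeta\in\C$,
\[
\big||\tilde\zeta|^{r-2}\tilde\zeta-|\zeta|^{r-2}\zeta\big|\le C|\zeta|^{r-2}|\tilde\zeta-\zeta| .
\]
Let $p=\max\{p_1,p_2,r_1+r_2\}$ and $w=\tilde u-u$. In $F_i$ we change first $u_i$ and then $u_j$. This gives
\[
|F(\tilde u)-F(u)|\le A(t)|w|+C(|u|+|\tilde u|)^{p-2}|w|\qquad\text{with }A\in L^1(0,T).
\]
Define $q>2$ by $\frac2q=N(\frac12-\frac1p)$. Both solutions are bounded in $L^p$. On an interval $I$ at whose left end $w$ vanishes, Strichartz's estimates \cite[Theorem 2.3.3]{Ca} give
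\[
\|w\|_{L^\infty_IL^2}+\|w\|_{L^q_IL^p}\le C\|A\|_{L^1(I)}\|w\|_{L^\infty_IL^2}+C|I|^{1-2/q}\|w\|_{L^q_IL^p}.
\]
So $w=0$ on $I$ if $I$ is short, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dich}]
If $r_1,r_2\ge2$, the hypothesis of Lemma \ref{lem:ws} is empty and uniqueness holds. By (H0) this case requires $4<2+\frac4N$, that is, $N=1$.

Otherwise we may assume $r_1<2$, and Theorem \ref{th:main} provides $\varphi$ and two solutions $u^0,u^1$ that differ at every small positive time. For small $\tau>0$, Theorem \ref{th:main} (ii) and Lemma \ref{lem:ws} show that $u^\kappa(\tau+\cdot)$ is the only solution with datum $u^\kappa(\tau)$, on a time interval independent of $\tau$. Any assignment must choose it there. As $\tau\to0$, the data $u^0(\tau)$ and $u^1(\tau)$ both tend to $\varphi$ in $\cH^s$, whereas the corresponding solutions tend to the distinct limits $u^0$ and $u^1$.
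\end{proof}

\section{Proof of Theorem \ref{th:sta}}\label{sec:sta}

We combine Galerkin's method with the argument of Cazenave and Lions \cite{CL}. Under (H0), $J$ is $C^1$ on $\cH^1$, and $F$ maps bounded sets of $\cH^1$ to bounded sets of $\cH^{-1}$. By the Gagliardo--Nirenberg inequality, upper bounds on $J$ and on the masses bound the $\cH^1$ norm. Every solution lies in $W^{1,\infty}(0,T;\cH^{-1})$. Pairing the $j$-th equation with $u_j$ and taking imaginary parts shows that every solution conserves both masses.

\begin{proof}[Proof of Theorem \ref{th:sta}]
(i) Take increasing finite-dimensional complex subspaces $V_n$ of $H^1(\R^N)$ with dense union, and $\varphi^n\in V_n\times V_n$ converging to the datum in $\cH^1$. By Peano's theorem, the $L^2$-projection of \eqref{sys} onto $V_n\times V_n$ has a $C^1$ solution $u^n$ with $u^n(0)=\varphi^n$. It conserves the masses and $J$. So it is global and bounded in $\cH^1$, uniformly in $n$.

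Tested against a fixed element of $V_m\times V_m$, the $u^n$ with $n\geq m$ are uniformly Lipschitz in $t$. Along a subsequence, therefore, $u^n(t)\rightharpoonup u(t)$ in $\cH^1$ for every $t$. By Rellich's theorem we can pass to the limit in $F$, so $u$ is a solution. Since $u$ conserves the masses, $u^n(t)\to u(t)$ in $L^2$, and hence in $L^p$ for $2\le p\le2+\frac4N$. The potential energies converge. Lower semicontinuity of the kinetic energy gives $J(u(t))\le J(u(0))$.

(ii) Suppose that $u^n$ are admissible solutions with $\operatorname{dist}(u^n(0),G(a_1,a_2))\to0$, and let $t_n\ge0$. The sequence $u^n(t_n)$ is bounded in $\cH^1$, its masses tend to $a_1,a_2$, and $\limsup J(u^n(t_n))$ is at most the constrained minimum. Multiplying its components by constants tending to $1$, we obtain a minimizing sequence. By \cite[Theorem 1.1]{GJ} and the translation invariance of $G(a_1,a_2)$, we get $\operatorname{dist}(u^n(t_n),G(a_1,a_2))\to0$. This is equivalent to (ii).

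(iii) If $u$ is admissible and $u(0)\in G(a_1,a_2)$, then $u(t)\in G(a_1,a_2)$ for all $t$. Hence
\[
\Delta u_j+F_j(u)=-\lambda_j(t)u_j,\qquad \lambda_j(t)=\frac1{a_j}\int_{\R^N}|\nabla u_j|^2-F_j(u)\bar u_j\,dx .
\]
The $\lambda_j$ are real, bounded and measurable, and \eqref{sys} reduces to $i\pa_tu_j=\lambda_j(t)u_j$. So $u_j(t)$ is $u_j(0)$ times a constant of modulus one. The formula for $\lambda_j$ then shows that $\lambda_j$ does not depend on $t$, and $u_j(t)=e^{-i\lambda_jt}u_j(0)$.
\end{proof}

\end{document}
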